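\documentclass[reqno]{amsart}
\usepackage{amssymb}
\usepackage{bm}
\usepackage{enumitem}
\usepackage[breaklinks]{hyperref}
\setlist[enumerate]{label = \textup{(\alph*)}}

\theoremstyle{definition}\newtheorem{Def}{Definition}
\theoremstyle{plain}\newtheorem{Th}{Theorem}
\theoremstyle{plain}\newtheorem{Le}{Lemma}
\theoremstyle{plain}\newtheorem{Cor}{Corollary}
\theoremstyle{remark}\newtheorem*{Rem}{Remark}

\newcommand{\Av}[2]{\langle {#1}\rangle_{#2}}
\newcommand{\df}{\overset{\mathrm{def}}{=}}
\newcommand{\chr}{\mathbf{1}}
\newcommand{\Rpls}{\mathbb{R}_{\scriptscriptstyle\ge 0}}
\newcommand{\ui}{[0,1)}
\newcommand{\ind}{\mathcal{A}}
\newcommand{\hil}{\mathcal{H}}
\newcommand{\bell}{\bm B}
\newcommand{\btype}{\mathcal{B}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\supp}{supp}

\title[Bellman function for operators on martingales: a short proof]
{Bellman function for general operators on martingales: a short proof}
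\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Borovitskiy, Osipov, and Tselishchev found an explicit Bellman-type function
that yields the $L^p$-boundedness, $1<p\le 2$, of a wide class of Gundy
operators on vector-valued martingales. We give a short proof of their
theorem, for the same function. The function is split into three terms, and
its main inequality is obtained by adding three elementary convexity
estimates. All parameters come out explicitly, and the resulting constant has
the optimal order $(p-1)^{-1}$.
\end{abstract}
\maketitle

\section{Introduction}

Gundy's theorem~\cite{Gu1968} and its vector version~\cite{Ki1985} play the
role of the Calder\'on--Zygmund theory for martingales: an $L^2$-bounded
operator that respects the supports of martingale differences is also bounded
in $L^p$ for $1<p\le2$. One application is Rubio de Francia's inequality for
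the Walsh system~\cite{Os2016}. For the simplest of these operators, the
martingale transforms, Burkholder~\cite{Bu1984} derived the $L^p$-bound from
the concavity properties of a special function. His approach, developed by
Nazarov and Treil~\cite{NaTr1996} among others, is known as the Bellman
function method.

Borovitskiy, Osipov, and Tselishchev~\cite{BOT} brought the two subjects
together. They exhibited one function~$\btype$ of four variables that serves
all linear contractions of Gundy's type for the Haar filtration.
Osipov~\cite{Os2023} later passed to arbitrary regular filtrations, taking the
properties of~$\btype$ from~\cite{BOT}. The difficult property is a
finite-difference inequality of concavity type, and the only proof of it that
we know is the original one. It begins with a differential inequality that
compares the Hessian of~$\btype$ with $1/\partial_{x_2}\btype$. This
inequality is lifted to vector arguments and then integrated over segments.
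The last step takes a reduction to finite dimension, an absolute continuity
argument, and a case-by-case comparison of the values of
$\partial_{x_2}\btype$ at different points.

In this paper, we prove the finite-difference inequality directly, without any
of these steps. The observation is that \emph{half of the term $|x_1|^p$
in~$\btype$ already provides all the strict concavity that is needed}. The
rest of the function has only to be concave and to decrease fast enough
in~$x_2$, so it is handled by Jensen's inequality. Its concavity amounts to the
sign of one $2\times2$ determinant. Apart from this splitting, the ingredients
are standard, and we indicate their origin where they appear. For completeness,
we also derive the $L^p$-estimate, so that none of our proofs depends on the
results of~\cite{BOT} or~\cite{Os2023}.

\section{Notation and preliminaries}

We use the setting of~\cite{BOT}. Throughout, $1<p\le2$ and $q\df p/(p-1)$,
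and we agree that $0^0=1$. Let $\hil$ be the real space $l^2$ over a finite or
countable index set~$\ind$, with inner product $a\cdot b$, norm~$|a|$, and
standard basis~$\{e_\alpha\}$.

Fix a bounded interval~$I$. We write $J\sqsubseteq I$ if $J$ is a dyadic
subinterval of~$I$ (possibly $I$ itself), and $J^\pm$ stands for the two halves
of~$J$. The Haar functions
$$
h_J^\alpha\df|J|^{-1/2}(\chr_{J^+}-\chr_{J^-})\,e_\alpha,
\qquad J\sqsubseteq I,\quad\alpha\in\ind,
$$
are an orthonormal basis of the subspace of mean-zero functions in
$L^2(I,\hil)$. For $f\in L^2(I,\hil)$, we put
$$
\Av{f}{J}\df\frac1{|J|}\int_Jf,\qquad
\osc_J^2(f)\df\bigl\langle|f-\Av{f}{J}|^2\bigr\rangle_J,\qquad
d_Jf\df\frac{\Av{f}{J^+}-\Av{f}{J^-}}{2}.
$$
Since $(f,h_J^\alpha)=|J|^{1/2}\,d_Jf\cdot e_\alpha$, Parseval's identity
gives
\begin{equation}\label{eq:osc}
|J|\osc_J^2(f)=\sum_{Q\sqsubseteq J,\,\alpha\in\ind}(f,h_Q^\alpha)^2
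=\sum_{Q\sqsubseteq J}|Q|\,|d_Qf|^2.
\end{equation}

\begin{Def}
The class $\mathcal{G}(I,\hil)$ consists of the linear operators
$T\colon L^2(I,\hil)\to L^2(I)$ such that
\begin{enumerate}[label = \textup{(R\arabic*)}]
\item\label{it:R1} $\|Tf\|_{L^2}\le\|f\|_{L^2}$ for all $f$;
\item\label{it:R2} $\supp Th_J^\alpha\subseteq J$ for all $J\sqsubseteq I$ and
$\alpha\in\ind$.
\end{enumerate}
\end{Def}

Examples include the martingale transforms, the Haar transforms, and the
operator behind the inequality of~\cite{Os2016}; see~\cite[Section~3]{BOT}.

\section{Main results}

For $x=(x_1,x_2,x_3,x_4)\in\hil\times\Rpls^3$, the Bellman function of the
problem is
$$
\bell(x)\df\sup\bigl\langle g\,T\bigl[f-\Av{f}{I}\bigr]\bigr\rangle_I,
$$
where $f\in L^2(I,\hil)$, $g\in L^2(I)$, and $T\in\mathcal{G}(I,\hil)$ are
subject to the constraint
\begin{equation}\label{eq:constraint}
x=\bigl(\Av{f}{I},\;\Av{g^2}{I}-\osc_I^2(T^*g),\;
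\Av{|f|^p}{I},\;\Av{|g|^q}{I}\bigr).
\end{equation}
Let $\Omega_{\bell}$ be the set of the points~$x$ for which such a triple
exists. By Jensen's inequality, it lies in
$$
\Omega_p\df\bigl\{x\in\hil\times\Rpls^3\bigm|
|x_1|^p\le x_3,\ x_2^{q/2}\le x_4\bigr\}.
$$

\begin{Def}
The class $\mathcal{K}^p(\hil)$ consists of the continuous functions~$B$
on~$\Omega_p$ with the following two properties.
\begin{enumerate}[label = \textup{(B\arabic*)}]
\item\label{it:B1} $B(x)\ge0$ whenever $|x_1|^p=x_3$.
\item\label{it:B2} Whenever $x,x^\pm\in\Omega_p$ and $\Delta\in\mathbb{R}$
satisfy
\begin{equation}\label{eq:mean}
\frac{x^++x^-}{2}-x=(\bm0,\Delta^2,0,0),
\end{equation}
the \emph{main inequality} holds:
$$
B(x)-\frac{B(x^+)+B(x^-)}{2}\ge\frac{|x_1^+-x_1^-|}{2}\,|\Delta|.
$$
\end{enumerate}
\end{Def}

The role of this class is explained by~\cite[Theorem~1]{BOT}.

\begin{Th}\label{th:major}
Every $B\in\mathcal{K}^p(\hil)$ satisfies $\bell\le B$ on $\Omega_{\bell}$.
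\end{Th}

The function constructed in~\cite{BOT} is
\begin{equation}\label{eq:B}
\btype(x)\df C_p\Bigl(2(x_3+x_4)-|x_1|^p-x_2^{q/2}
-\delta_p\,V(|x_1|,x_2)\Bigr),
\end{equation}
where, for $r,z\ge0$,
$$
V(r,z)\df
\begin{cases}
r^{2-p}z+r^{2-p-2t_p(p-1)}z^{t_p+1}, & r^p\ge z^{q/2};\\[4pt]
\frac2q(2+t_p)\,z^{q/2}+\frac2p\bigl(2-p-t_p(p-1)\bigr)\,r^p,
& r^p\le z^{q/2}.
\end{cases}
$$
The main theorem of that paper, \cite[Theorem~2]{BOT}, says that
$\btype|_{\Omega_p}\in\mathcal{K}^p(\hil)$ for some $t_p\ge0$, $\delta_p>0$,
and $C_p>0$. We prove it with explicit values of the parameters. The value
of~$t_p$ is the one chosen in~\cite{BOT}.

\begin{Th}\label{th:main}
Let
$$
t_p=\min\Bigl(1,\frac q2-1\Bigr),\qquad
\delta_p=\frac{p-1}{40},\qquad C_p=\frac{40}{p-1}.
$$
Then $\btype|_{\Omega_p}\in\mathcal{K}^p(\hil)$.
\end{Th}

As a consequence, we get a numerical form of~\cite[Corollary~1]{BOT}.

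\begin{Cor}\label{cor:Lp}
For $T\in\mathcal{G}(\ui,\hil)$ and $f\in L^2(\ui,\hil)$,
$$
\|Tf\|_{L^p}\le\bigl(2p^{1/p}q^{1/q}C_p+1\bigr)\|f\|_{L^p}
\le\frac{161}{p-1}\,\|f\|_{L^p}.
$$
\end{Cor}

The supremum of the $L^p$-norms of the martingale transforms equals
$(p-1)^{-1}$ for $1<p\le2$, see~\cite{Bu1984}. Hence the order of~$C_p$ as
$p\to1$ cannot be improved. For the original Nazarov--Treil function, a
correction term of size proportional to $p-1$ is likewise known to give
constants of this order; see, e.g.,~\cite[Section~3]{DIPV}.

\section{Splitting the candidate}\label{sec:split}

From now on, $t$ and $\delta$ stand for the numbers $t_p$ and $\delta_p$ of
Theorem~\ref{th:main}, and $s\df2-p-2t(p-1)$. Since
$\frac q2-1=\frac{2-p}{2(p-1)}$, we have
\begin{equation}\label{eq:ts}
\frac{2-p}{2}\le t\le1\quad\mbox{and}\quad0\le s\le2-p.
\end{equation}
We rewrite~\eqref{eq:B} as
\begin{equation}\label{eq:split}
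\delta\,\btype(x)=2(x_3+x_4)-\tfrac12|x_1|^p-x_2^{q/2}-\Psi(|x_1|,x_2),
\end{equation}
where
$$
\Psi(r,z)\df\tfrac12r^p+\delta\,V(r,z).
$$
Thus one half of $|x_1|^p$ is spent on making $\Psi$ convex. The other half
will pay for the jump of~$x_1$ in the main inequality. The jump~$\Delta$ will
be paid for by~$\Psi$ if $x_1$ moves by at most~$|x_1|$, and by $x_2^{q/2}$
otherwise.

The function~$V$ is glued from geometric and arithmetic means, in the manner
of~\cite{NaTr1996}. Namely, for $0\le\theta<1$ and $u,v\ge0$, put
$$
M_\theta(u,v)\df
\begin{cases}
u^\theta v^{1-\theta}, & u\ge v;\\
\theta u+(1-\theta)v, & u\le v.
\end{cases}
$$
Since $1-\frac{2-p}{p}=\frac2q$ and $1-\frac sp=\frac2q(1+t)$, we have
\begin{equation}\label{eq:means}
V(r,z)=M_{(2-p)/p}\bigl(r^p,z^{q/2}\bigr)+M_{s/p}\bigl(r^p,z^{q/2}\bigr).
\end{equation}

\section{Proof of Theorem~\ref{th:major}}

This is the usual induction on scales. As in~\cite{Os2023}, we run it for step
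functions, so that it stops after finitely many generations.

Take $f$, $g$, and $T$ satisfying~\eqref{eq:constraint}, and put $F\df T^*g$.
For $J\sqsubseteq I$, let
$$
x^J\df\bigl(\Av{f}{J},\;\Av{g^2}{J}-\osc_J^2(F),\;
\Av{|f|^p}{J},\;\Av{|g|^q}{J}\bigr).
$$
By~\ref{it:R2}, we have $(F,h_Q^\alpha)=(T^*[g\chr_J],h_Q^\alpha)$ for
$Q\sqsubseteq J$. So \eqref{eq:osc}, Bessel's inequality, and~\ref{it:R1} give
$|J|\osc_J^2(F)\le\|g\chr_J\|_{L^2}^2$, that is, $x_2^J\ge0$. Together with
Jensen's inequality, this shows that $x^J\in\Omega_p$. Again
by~\eqref{eq:osc}, the points $x^J$ and $x^{J^\pm}$ satisfy~\eqref{eq:mean}
with $\Delta=|d_JF|$. Therefore, \ref{it:B2} yields
$$
|J|\,B(x^J)-|J^+|\,B(x^{J^+})-|J^-|\,B(x^{J^-})\ge|J|\,d_Jf\cdot d_JF.
$$

Suppose $f$ is constant on each dyadic interval of length $2^{-k}|I|$. On
these intervals, $B(x^J)\ge0$ by~\ref{it:B1}. Summing the last inequality over
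all longer intervals and using Parseval's identity, we get
$$
|I|\,B(x)\ge\sum_{J\sqsubseteq I}|J|\,d_Jf\cdot d_JF
=\int_I\bigl(f-\Av{f}{I}\bigr)\cdot F
=\int_Ig\,T\bigl[f-\Av{f}{I}\bigr].
$$
For an arbitrary~$f$, apply this to the function~$f_k$ equal to $\Av{f}{J}$ on
each $J\sqsubseteq I$ of length $2^{-k}|I|$. Of the four coordinates of~$x$,
only $x_3$ is affected. Since $f_k\to f$ in $L^2$, and hence in $L^p$, the
continuity of $B$ and~$T$ finishes the proof.\qed

\section{Proof of Theorem~\ref{th:main}}

\begin{Le}\label{le:Psi}
The function~$\Psi$ is continuous on $\Rpls^2$ and has the following
properties.
\begin{enumerate}
\item\label{it:size} $\Psi$ is nondecreasing in~$r$, and
$0\le\Psi(r,z)\le r^p+z^{q/2}$.
\item\label{it:growth} $\Psi(r,z+\Delta^2)-\Psi(r,z)\ge\delta\,r^{2-p}\Delta^2$
for all $\Delta\in\mathbb{R}$.
\item\label{it:convex} $\Psi$ is convex.
\end{enumerate}
\end{Le}

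\begin{proof}
Each $M_\theta$ is continuous, is nondecreasing in both variables, and lies
between $0$ and $\max(u,v)$. It is $C^1$ for $u,v>0$, because both branches
have gradient $(\theta,1-\theta)$ on the diagonal. By~\eqref{eq:means}, the
function~$\Psi$ is continuous, is $C^1$ in the open quadrant, and
satisfies~\ref{it:size}.

To get~\ref{it:growth}, it suffices to check that $\partial_zV\ge r^{2-p}$ in
the open quadrant. This is clear if $r^p\ge z^{q/2}$. Otherwise,
$\partial_zV=(2+t)z^{q/2-1}\ge(r^p)^{1-2/q}=r^{2-p}$.

We turn to~\ref{it:convex}. In the region $r^p<z^{q/2}$, the function~$\Psi$
is a combination of the convex functions $r^p$ and $z^{q/2}$ with nonnegative
coefficients. In the region $r^p>z^{q/2}$, we use the homogeneity
$\Psi(\lambda r,\lambda^{2(p-1)}z)=\lambda^p\Psi(r,z)$. This change of
variables is linear, so it is enough to examine the Hessian at the points
$(1,z)$ with $0<z<1$. There, using~\eqref{eq:ts}, the identity
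$p-1=40\delta$, and the bound $\theta(1-\theta)\le\frac14$, we find
\begin{align*}
\partial_r^2\Psi
&=\tfrac12p(p-1)-\delta\bigl[(2-p)(p-1)z+s(1-s)z^{1+t}\bigr]\ge19\,\delta,\\
\partial_z^2\Psi
&=\delta\,t(1+t)z^{t-1}\ge\tfrac12(2-p)\,\delta,\\
|\partial_r\partial_z\Psi|
&=\delta\bigl[2-p+s(1+t)z^t\bigr]\le3(2-p)\,\delta.
\end{align*}
Since $\frac{19}{2}(2-p)\ge9(2-p)^2$, the Hessian is positive semidefinite.

The two regions are separated by the graph of a power function,
$z=r^{2(p-1)}$. A segment in the open quadrant whose endpoints are off this
graph meets it at most twice. Along such a segment, $\Psi$ is $C^1$ and
piecewise convex, hence convex. Every segment in $\Rpls^2$ is a limit of such
segments, and \ref{it:convex} follows.
\end{proof}

The second lemma is a crude form of the classical uniform convexity of
$|\cdot|^p$; see~\cite{BCL} for sharp inequalities of this kind.

\begin{Le}\label{le:two}
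Let $a,\xi\in\hil$, $\xi\ne\bm0$, and $m\df\max(|a|,|\xi|)$. Then
$$
\frac{|a+\xi|^p+|a-\xi|^p}{2}-|a|^p\ge\frac{p-1}{4}\,m^{p-2}|\xi|^2.
$$
\end{Le}

\begin{proof}
Denote the right-hand side by~$c$. The function
$\varphi(\tau)\df|a+\tau\xi|^p$ is $C^1$ on $[-1,1]$. The vector
$b=a+\tau\xi$ vanishes for at most one~$\tau$, and for all other~$\tau$,
$$
\varphi''(\tau)=p|b|^{p-2}|\xi|^2-p(2-p)|b|^{p-4}(b\cdot\xi)^2
\ge p(p-1)(2m)^{p-2}|\xi|^2\ge2c.
$$
So $\varphi(\tau)-c\tau^2$ is convex, and it remains to compare its values at
$0$ and~$\pm1$.
\end{proof}

Now we prove the theorem. The function~$\btype$ is continuous.
By~\eqref{eq:split} and Lemma~\ref{le:Psi}\,\ref{it:size}, we have
$$
\delta\,\btype(x)\ge2\bigl(x_3-|x_1|^p\bigr)+2\bigl(x_4-x_2^{q/2}\bigr)\ge0
\quad\mbox{on }\Omega_p,
$$
which gives~\ref{it:B1}.

Let $x$, $x^\pm$, and $\Delta$ satisfy~\eqref{eq:mean}. Then
$x_1^\pm=x_1\pm\xi$ for some $\xi\in\hil$, and the mean of $x_2^\pm$ is
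$x_2+\Delta^2$. The linear terms in~\eqref{eq:split} cancel, and we get
$$
\delta\Bigl(\btype(x)-\frac{\btype(x^+)+\btype(x^-)}{2}\Bigr)=D_1+D_2+D_3,
$$
where $D_1$, $D_2$, and $D_3$ are the increments of the three nonlinear terms.
We estimate them separately. With $r\df|x_1|$ and $m\df\max(r,|\xi|)$, we have
\begin{align*}
D_1&\df\frac12\Bigl(\frac{|x_1^+|^p+|x_1^-|^p}{2}-r^p\Bigr)
\ge\delta\,m^{p-2}|\xi|^2,\\
D_2&\df\frac{(x_2^+)^{q/2}+(x_2^-)^{q/2}}{2}-x_2^{q/2}
\ge(x_2+\Delta^2)^{q/2}-x_2^{q/2}\ge|\Delta|^q,\\
D_3&\df\frac{\Psi(|x_1^+|,x_2^+)+\Psi(|x_1^-|,x_2^-)}{2}-\Psi(r,x_2)\\
&\ge\Psi(r,x_2+\Delta^2)-\Psi(r,x_2)\ge\delta\,r^{2-p}\Delta^2.
\end{align*}
The first estimate is Lemma~\ref{le:two}; if $\xi=\bm0$, it is to be read as
$D_1=0$. The second holds because $z^{q/2}$ is convex and superadditive. The
third follows from Lemma~\ref{le:Psi}, since $|x_1^+|+|x_1^-|\ge2r$.

In particular, all $D_i$ are nonnegative, which settles the case $\xi=\bm0$.
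If $0<|\xi|\le r$, then
$$
D_1+D_3\ge\delta\bigl(r^{p-2}|\xi|^2+r^{2-p}\Delta^2\bigr)
\ge\delta\,|\xi|\,|\Delta|.
$$
If $|\xi|>r$, then Young's inequality gives
$$
D_1+D_2\ge\delta\bigl(|\xi|^p+|\Delta|^q\bigr)\ge\delta\,|\xi|\,|\Delta|.
$$
This proves~\ref{it:B2}.\qed

\begin{Rem}
The argument uses nothing about~$\Psi$ except Lemma~\ref{le:Psi}. If one wants
just some explicit element of $\mathcal{K}^p(\hil)$, and not the particular
function~\eqref{eq:B}, even the determinant can be avoided.
In~\eqref{eq:split}, replace $\Psi$ with the continuous function
$$
\Psi_*(r,z)\df\max_{w\ge0}
\Bigl(wr+\tfrac1q\,w^{q-2}z-\tfrac2q\,w^q\Bigr).
$$
It is a maximum of affine functions, so it is convex. Property~\ref{it:size}
follows from the inequalities $wr\le r^p/p+w^q/q$ and
$w^{q-2}z\le w^q+z^{q/2}$. The expression in parentheses increases for
$w<(r/2)^{p-1}$, so a maximizer satisfies $w^{q-2}\ge\frac12r^{2-p}$. Using
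the same~$w$ at the point $(r,z+\Delta^2)$, we obtain~\ref{it:growth}, because
$\frac1{2q}\ge\delta$.
\end{Rem}

\section{Proof of Corollary~\ref{cor:Lp}}

Let $I=\ui$ and $g\in L^q(I)$. Since $\btype(x)\le2C_p(x_3+x_4)$,
Theorems~\ref{th:major} and~\ref{th:main} give
$$
\int_Ig\,T\bigl[f-\Av{f}{I}\bigr]
\le2C_p\bigl(\|f\|_{L^p}^p+\|g\|_{L^q}^q\bigr).
$$
We may assume that $\|f\|_{L^p}^p=1/p$. Taking the supremum over all~$g$ with
$\|g\|_{L^q}^q=1/q$, we obtain
$$
\bigl\|T\bigl[f-\Av{f}{I}\bigr]\bigr\|_{L^p}\le2C_p\,q^{1/q}
=2p^{1/p}q^{1/q}C_p\,\|f\|_{L^p}.
$$
For the constant part of~$f$, property~\ref{it:R1} yields
$$
\bigl\|T\Av{f}{I}\bigr\|_{L^p}\le\bigl\|T\Av{f}{I}\bigr\|_{L^2}
\le|\Av{f}{I}|\le\|f\|_{L^p}.
$$
This proves the first inequality. The second holds because
$p^{1/p}q^{1/q}\le2$, by the weighted inequality between the geometric and
arithmetic means.\qed

\end{document}
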